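# Exact level statistics of the random-phase kicked rotor with a step singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the local level statistics of the kicked rotor with a rectangular step potential and independent uniform kinetic phases. For every width of the step and every height $0<v_0<2\pi$, we prove that the unfolded quasi-energies converge to a renewal process. Each spacing is the sum of two independent exponential variables with means $p=v_0/2\pi$ and $1-p$. At $v_0=\pi$ this is semi-Poisson statistics, as proposed by García-García and Wang. At other heights it gives the whole crossover to Poisson statistics in closed form. The proof compares the rotor with an exactly solvable ensemble, replacing one small arc of momentum space at a time.

---

Some quantum spectra combine the level repulsion of chaotic systems with the exponential spacing tail of integrable ones. The simplest law of this kind is semi-Poisson statistics (SP), obtained by deleting every second point of a Poisson process. Bogomolny, Gerland and Schmit introduced it to describe pseudo-integrable billiards [3].

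García-García and Wang [1], following [2], reported SP in a kicked rotor whose potential has a step of height close to $\pi$. Their evidence was numerical, supported by a heuristic argument that treats the kinetic energies as random. For smaller steps they saw a crossover to Poisson statistics, in which they found no sign of universality.

Related laws were obtained for a quantum interval-exchange map [4]. Bogomolny, Giraud and Schmit [5] then used integrability to compute exact eigenvalue distributions of Lax matrices with suitably *random* coordinates. They observed that equally spaced coordinates give the same statistics numerically, and noted that they had no proof. SP has also been found numerically for Toeplitz matrices [6] and barrier billiards [7], and attributed to low displacement rank. For the step rotor we know of no proof of SP and no formula for the crossover.

This paper supplies both for the random-phase model. We embed the rotor in a family of matrices whose commutator with a diagonal matrix has rank two. One ensemble in this family is self-dual and therefore solvable. We then prove that all regular members of the family have the same local statistics.

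The use of duality follows [5], and its group-theoretic form follows Fehér and Klimčík [8]. The comparison is a Lindeberg replacement [9]. It rests on a multiscale estimate in the spirit of Levitov's renormalization of dipole moments [10], proved with Herman's subharmonicity device [11].

Section I defines the model. Section II states the results and proves them. Section III lists what remains open.

## I. THE MODEL

Let $V(q)=v_0$ on $[-a,a)$ and $V(q)=0$ elsewhere on the circle, with $0<a<\pi$ and $0<v_0<2\pi$. In the torus representation of [1], the evolution matrix is conjugate to

$$U=DS,\qquad S_{mn}=\frac1N\sum_{l=0}^{N-1}e^{iq_l(m-n)-iV(q_l)},\qquad q_l=\frac{2\pi(l+\theta_0)}{N}.\tag{1}$$

The matrix $D=\mathrm{diag}(z_j)$ holds the kinetic phases. **We take the $z_j$ independent and uniform on the unit circle.** A magnetic flux only changes $D$, and $\theta_0$ conjugates $S$ by a diagonal unitary. Neither affects the law of the eigenphases $\theta_\nu$.

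We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms, and $c,C$ for positive constants independent of $N$.

**Configurations.** A configuration consists of angles $x_1<y_1<\dots<x_n<y_n<x_1+2\pi$ and unimodular numbers $d_1,\dots,d_n$. We call the $x_j$ *sites*. Put $[t]=\sin(t/2)$ and $v=\sum_k(y_k-x_k)$, and define

$$S=K^T\mathrm{diag}(d)\,K,\qquad K_{kj}=\frac{\beta_k\alpha_j}{[y_k-x_j]},$$
$$\alpha_j^2=\frac{\prod_k[y_k-x_j]}{\prod_{l\ne j}[x_l-x_j]},\qquad \beta_k^2=\frac{\prod_j[y_k-x_j]}{\prod_{l\ne k}[y_k-y_l]}.\tag{2}$$

Partial fractions give

$$h(t):=\prod_k\frac{[y_k-t]}{[x_k-t]}=\cos\frac v2+\sum_j\alpha_j^2\cot\frac{x_j-t}2,\qquad \frac1{h(t)}=\cos\frac v2+\sum_k\beta_k^2\cot\frac{t-y_k}2.\tag{3}$$

Evaluating $h$ and $h'$ at the $y_k$ shows that $K$ is orthogonal. Letting $t\to i\infty$ gives $\|\alpha\|^2=\|\beta\|^2=[v]\le1$. Cutting the circle elsewhere only conjugates $S$ by signs.

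With $X=\mathrm{diag}(e^{ix_j})$ and $Y=\mathrm{diag}(e^{iy_k})$, the matrix $YK-KX$ has rank one. Hence $XS-SX$ has rank at most two.

The rotor is of this form. Suppose the step covers $N_a$ grid points, so that $N_a/N\to a/\pi$. Take

$$x_j=2\pi j/N,\qquad y_k=x_k+v/N,\qquad v=2\pi-v_0,\qquad d_k=e^{iN_ay_k}.$$

For $\phi_t=N^{-1/2}(e^{-i(l-(N-1)/2)t})_{l=0}^{N-1}$ we have $K_{kj}=(-1)^{k-j}\langle\phi_{y_k},\phi_{x_j}\rangle$. The operator $\sum_kd_k\phi_{y_k}\phi_{y_k}^*$ multiplies the last $N_a$ positions by $e^{iv}=e^{-iv_0}$ and then shifts cyclically by $N_a$. The shift is diagonal in the basis $\phi_{x_j}$. So (1) and (2) agree up to diagonal unitary factors, which are absorbed in $D$.

**Regular sequences.** Call the site $j$ *$\gamma$-good* if two conditions hold.

- The four gaps between $x_{j-1},y_{j-1},x_j,y_j,x_{j+1}$ lie in $[\gamma/N,1/(\gamma N)]$, and $|d_j-d_{j-1}|\ge\gamma$.
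- The sum of $|S_{kj}|^2$ over sites $k$ farther than $N^{-1/4}$ from $x_j$ is at most $N^{-1/4}$.

The second condition fails for only $O(N^{3/4})$ sites in any configuration, because $\|XS-SX\|_2\le C$. Every $\gamma$-good site satisfies

$$1-|S_{jj}|^2\ge K_{jj}^2K_{j-1,j}^2|d_j-d_{j-1}|^2\ge c(\gamma).\tag{4}$$

The first inequality follows from $S_{jj}=\sum_kK_{kj}^2d_k$. For the second, (2) gives

$$-\log K_{jj}^2=\sum_{l\ne j}\int_{x_j}^{y_j}\!\!\int_{x_l}^{y_l}\frac{ds\,dt}{4[s-t]^2}\le C(\gamma).$$

The same bound holds for $K_{j-1,j}$, with the intervals $[y_{l-1},x_l]$.

A sequence of configurations, indexed by $N\to\infty$, is *regular with parameter $p\in(0,1)$* if it satisfies the following.

- **(R1)** The indicator $\xi$ of $\bigcup_k[x_k,y_k]$ tends weakly to $p$, and $\sum_k\beta_k^2d_k\delta_{y_k}$ tends weakly to $0$.
- **(R2)** For some $\gamma_0>0$, every arc $I$ contains $N|I|/2\pi+O(N^{3/4})$ sites, of which at least $\gamma_0N|I|-O(N^{3/4})$ are $\gamma_0$-good. Arcs of length $1/N$ contain $O(\log^2N)$ sites.
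- **(R3)** The upper limit of the fraction of sites that are not $\gamma$-good tends to $0$ as $\gamma\to0$.

The rotor is regular with parameter $1-v_0/2\pi$. Indeed, its $\beta_k$ are equal, $\sum_kd_ke^{imy_k}=0$ for fixed $m$ and large $N$, and $|d_k-d_{k-1}|\to2\sin a$.

**Splices.** Take two regular sequences with the same $p$, and a finite union of arcs. Their *splice* keeps the triples $(x_k,y_k,d_k)$ of the second sequence inside these arcs and those of the first outside. Triples that straddle an endpoint are dropped.

Splices are regular. Conditions (R2), (R3) and the first half of (R1) are immediate. For the second half, use $\log h(t)=\frac12\int\xi(s)\cot\frac{s-t}2\,ds$. By (3), $\sum_k\beta_k^2\delta_{y_k}$ tends to a multiple of Lebesgue measure, so the junctions carry negligible weight. Moreover, if two such sequences coincide on an open arc, the ratio $\omega$ of their functions $h$ tends to $1$ smoothly inside that arc. There

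$$\alpha_j'^2=\omega(x_j)\alpha_j^2,\qquad \beta_k'^2=\beta_k^2/\omega(y_k).\tag{5}$$

This proves (R1).

Below, $N\to\infty$ is always the first limit. The resulting bounds depend on a sequence only through $\gamma_0$ and the rate in (R3). They are therefore uniform over all splices of two given sequences.

## II. RESULTS

**Theorem.** *Consider a regular sequence with parameter $p$, and let $U=DS$. The points $N\theta_\nu/2\pi$, extended periodically, converge in law to the stationary renewal process with spacings $p\,\mathsf E+(1-p)\,\mathsf E'$, where $\mathsf E,\mathsf E'$ are independent standard exponential variables. All moments of the number of levels in a bounded interval also converge.*

The limit is symmetric under $p\leftrightarrow1-p$. For the rotor we may therefore put $p=v_0/2\pi$, and we write $w=p(1-p)$. The consequences are as follows.

1. For every width and flux, the limiting spacing density, pair correlation and number variance are
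$$P(s)=\frac{e^{-s/p}-e^{-s/(1-p)}}{2p-1},\qquad R_2(s)=1-e^{-s/w},$$
$$\Sigma^2(L)=(1-2w)L+2w^2\big(1-e^{-L/w}\big).$$

2. At $v_0=\pi$ these become $4se^{-2s}$, $1-e^{-4s}$ and $L/2+(1-e^{-4L})/8$, and the full process is SP. No other height gives SP exactly.

3. The crossover to Poisson statistics depends only on the height. Repulsion is linear throughout, and the compressibility is $\chi=p^2+(1-p)^2$.

We also prove in Sec. II C that the eigenvectors are not localized. The mean weight that an eigenvector places within $\delta N$ momenta of a momentum sampled from it tends to zero as $\delta\to0$.

### A. Analytical results

**Averages over phases.** We allow some of the $z_j$ to enter the open unit disc. Let $F$ be a rational function of them with no pole there, and let $F^\circ$ be its value when they vanish. Restricting to the discs $\{\lambda z:|\lambda|<1\}$, standard one-variable facts give:

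- $\mathbb EF=F^\circ$ if $F$ is bounded.
- $\mathbb E\log|F|=\log|F^\circ|$ if $F$ has no zeros.
- $\|F^\circ\|^q\le\mathbb E\|F\|^q$ for all $q>0$, also for matrix-valued $F$.
- If $\mathrm{Re}\,F\ge0$, then $\mathbb E\,\mathrm{Re}\,F\le\mathrm{Re}\,F^\circ$ and $\mathbb E|F|^{1/2}\le C|F^\circ|^{1/2}$ (Kolmogorov's inequality).

Put $\mathcal C(U)=(1+U)(1-U)^{-1}$. Let $S$ be a contraction and $\Lambda=\rho D$, with $\rho$ diagonal and $0\le\rho\le1$. Then

$$(1-\Lambda S)^{-1}(1-\rho^2)(1-\Lambda S)^{-*}\le\mathrm{Re}\,\mathcal C(\Lambda S),\qquad (1-S\Lambda)^{-*}(1-\rho^2)(1-S\Lambda)^{-1}\le\mathrm{Re}\,\mathcal C(S\Lambda),\tag{6}$$

with equality when $S$ is unitary. Both left sides therefore have mean at most $1$.

**Eliminating sites.** Let $R$ be a set of sites and $\phi\in\mathbb C^R$. Define $\psi=\iota_R\phi$ by $\psi|_R=\phi$ and $\psi_k=z_k(S\psi)_k$ for $k\notin R$. This is almost surely well defined. Put $S_R\phi=(S\psi)|_R$.

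The matrix $S_R$ is unitary and has mean $S_{RR}$, the corresponding block of $S$. Elimination may be done in stages. By (6), $\mathbb E\,\iota_R\iota_R^*\le1$. We write $\psi^j=\iota_{\{j\}}1$ and $\hat\psi^j=\psi^j/\|\psi^j\|$.

**Spectral averaging** [12]. Let $\vartheta(t)$ be a real diagonal matrix whose entries are constant or have positive derivative. Call $t$ a *root* if $e^{-i\vartheta(t)}U$ fixes a unit vector $\psi$. Then, for $F\ge0$,

$$\mathbb E\sum_{\rm roots}\frac{|\psi_j|^2}{\langle\psi,\vartheta'(t)\psi\rangle}F(t,\psi)=\int\frac{dt}{2\pi}\,\mathbb EF(t,\hat\psi^j).\tag{7}$$

To see this, fix $t$, so that the shifted phases are again uniform. Given the other phases, exactly one $z_j$ makes $t$ a root, and its fixed vector is $\hat\psi^j$. The prefactor in (7) is the Jacobian $\partial t/\partial\arg z_j$. Multiple roots have probability zero. Indeed, the semialgebraic set where the fixed space has dimension at least two has a null projection along every coordinate, so it has codimension at least two.

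Taking $\vartheta(t)=t$ gives, for the unit eigenvectors $\psi_\nu$ of $U$,

$$\mathbb E\sum_\nu|\psi_\nu(j)|^2F(\psi_\nu)=\mathbb EF(\hat\psi^j).\tag{8}$$

Changing one phase changes the number $\mathcal N$ of levels in an arc $I$ by at most one. As in [13], the same change of variables then gives

$$\mathbb E\mathcal N^{k+1}\le\frac{n|I|}{2\pi}\,\mathbb E(\mathcal N+1)^k.$$

All moments of local counts are thus bounded, and it suffices to prove convergence in law.

**The rank-two structure.** Remove a fixed arc from the circle and call the rest $A$. Let $x_*$ be a point near the middle of the removed arc that is not a site. Put $\zeta_j=-\cot\frac{x_j-x_*}2$ and $Z=\mathrm{diag}(\zeta_j)$. The coordinate $\zeta$ is bounded and increasing on $A$, and we may add any constant to it.

Since $Z$ is a Möbius function of $X$, the matrix $\Omega=Z-S^*ZS$ has rank at most two. For $R\subset A$,

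$$\Omega_R:=Z-S_R^*ZS_R=\iota_R^*\,\Omega\,\iota_R.$$

This matrix is Hermitian and traceless, so its nonzero eigenvalues are $\pm\kappa_R$. Also $\kappa_A\le C$.

Write $\Omega_A=\ell^*\sigma\ell$, where $\sigma=\mathrm{diag}(1,-1)$ and $\ell$ has orthogonal rows $\ell_1,\ell_2$ of squared norm $\kappa_A$. The matrix $\ell$ depends only on the phases outside $A$. Put $\ell^R=\ell\iota_R$, and let $m_1\ge m_2$ be the eigenvalues of $\ell^R\ell^{R*}$. Then

$$\Omega_R=\ell^{R*}\sigma\ell^R,\qquad m_1m_2=\kappa_R^2,\qquad\mathbb Em_1\le C.$$

Let $U_A=D_AS_A$ and $G=(1-U_A)^{-1}U_A\ell^*$, and let $G^\circ$ be its value at $z_R=0$. Since $ZU_A-U_AZ=-U_A\Omega_A$, we have on $A$

$$(Z-\zeta_j)\psi^j=-G\sigma\ell\psi^j,\qquad Z\iota_R-\iota_RZ=-G^\circ\sigma\ell^R.\tag{9}$$

By rotation invariance, $U_A$ has an eigenphase in $[-\eta/N,\eta/N]$ with probability $O(\eta)$. The other eigenphases contribute $O(N/\eta)$ to the mean of $\|G\|_2^2$. Hence $\mathbb P(\|G\|^2>Nx)\le Cx^{-1/2}$, and

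$$\mathbb E(\|G^\circ\|^2/N)^{1/4}\le\mathbb E(\|G\|^2/N)^{1/4}\le C.\tag{10}$$

**A solvable ensemble.**

**Proposition 1.** *Let $n=N$. Choose $(x,y)$ uniformly among interlacing angles with $\sum_k(y_k-x_k)=v$, and choose the $d_k$ independent and uniform. Then the eigenphases of $U=DS$ have the same law as $\{x_j\}$.*

*Proof.* Put $C_u=1+(e^{iv}-1)uu^*$ for a unit vector $u$, and $\Delta(x)=\prod_{j<k}|e^{ix_j}-e^{ix_k}|$.

We use the following result [14]. If $X$ has simple eigenphases $x$ and $u$ is uniform, then the eigenphases $y$ of $C_uX$ have density $c_{N,v}\Delta(y)/\Delta(x)$. The density is taken with respect to Lebesgue measure on the interlacing $y$ with $\sum_k(y_k-x_k)=v$.

We also use that, if $u$ is cyclic for $X$, then $C_uX=K^TYK$ in a suitable eigenbasis of $X$. Indeed, $K^TYK$ is a rank-one unitary perturbation of $X$, and the two spectra determine the moduli $|u_j|$.

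Now take $X,U$ Haar distributed and $u,u'$ uniform, all independent, and set

$$F=UC_uXU^{-1}X^{-1}C_{u'}^{-1}.$$

The map $\mathcal T(X,U,u,u')=(U,X^{-1},Uu,X^{-1}u')$ preserves this measure and replaces $F$ by $X^{-1}FX$. Let $\mathcal O$ be the open set where $u$ and $u'$ are cyclic for $X$. For a conjugation-invariant $\varphi\in C_c(\mathcal O)$, we compute

$$\lim_{\delta\to0}\delta^{1-N^2}\,\mathbb E\big[\varphi\,;\ \|F-1\|_2\le\delta\big].\tag{11}$$

The spectra $x,y,y'$ of $X,\ C_uX,\ C_{u'}X$ have joint density proportional to

$$\Delta(x)^2\,\frac{\Delta(y)}{\Delta(x)}\,\frac{\Delta(y')}{\Delta(x)}=\Delta(y)\Delta(y').$$

The matrix $UC_uXU^{-1}$ is uniform on a conjugacy class of dimension $N(N-1)$ and volume proportional to $\Delta(y)^2$. It lies within $\delta$ of $C_{u'}X$ with probability asymptotically proportional to

$$(\delta^2-|y-y'|^2)_+^{N(N-1)/2}\big/\Delta(y)^2.$$

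After integration over $y'$ the Vandermonde factors cancel, so $(x,y)$ is uniform in the limit. There $u'=Du$ with $D$ uniform, and $U$ is uniform among the solutions of $UC_uXU^{-1}=C_{u'}X$. These solutions are $DK^T\mathrm{diag}(d)K$. Thus (11) is a fixed multiple of the mean of $\varphi$ in the stated ensemble.

In that ensemble $Uu$ and $X^{-1}u'$ are almost surely cyclic for $U$. Their Krylov determinants are polynomials in $(D,d)$, and are nonzero when $d=1$ and $D$ has distinct entries. The ensemble is therefore carried by $\mathcal O\cap\mathcal T^{-1}\mathcal O$, and (11) shows that it is $\mathcal T$-invariant. Hence $U$ and $X$ have the same spectral law. ∎

In this ensemble the gaps are $v\mathsf E_k/\sum_l\mathsf E_l$ and $(2\pi-v)\mathsf E'_k/\sum_l\mathsf E'_l$, with independent standard exponentials and a uniform global rotation. Its levels therefore converge to the process of the Theorem, with $p=v/2\pi$.

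The law of large numbers, with fluctuations $O(N^{1/2}\log N)$, gives (R2), (R3) and the first half of (R1) in probability. The second half of (R1) holds because the $d_k$ are independent and $\max_k\beta_k^2\to0$. So every subsequence has a further subsequence along which these configurations are almost surely regular.

It remains to prove that **any two regular sequences with the same $p$ have asymptotically the same local statistics.**

### B. Level statistics

The comparison uses two facts about eigenvectors, which are proved in Sec. II C. Put $R(j,r)=\{k\in A:0\le\zeta_k-\zeta_j\le r\}$. Fix a small $r_0>0$, and call $j$ *interior* if $\zeta_j$ is at least $r_0$ from the ends of $\zeta(A)$.

**Proposition 2.** *(a) Divide the circle into $M$ equal cells. Choose a cell, and then two sites $j,j'$ in it, uniformly at random. Then*

$$\lim_{M\to\infty}\limsup_N\ \mathbb E\min_\varphi\|\hat\psi^j-e^{i\varphi}\hat\psi^{j'}\|=0.$$

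*(b) For an interior $\gamma_0$-good site $j$ and $R=R(j,r)$, we have $m_2/r\to0$ in probability as $N\to\infty$ and then $r\to0$, uniformly in $j$.*

We let the quasi-energy act with a nonuniform weight. For a continuous $g\ge0$, put

$$b=\mathrm{diag}(g(x_j)/N),\qquad \rho=\frac{1-b}{1+b},\qquad \tau=\sqrt{1-\rho^2}.$$

On the set $Q$ of sites where $g>0$, define the unitary matrix

$$W=\tau U(1-\rho U)^{-1}\tau-\rho,\qquad\text{so that}\qquad\mathcal C(W)=b^{1/2}\mathcal C(U)b^{1/2}.\tag{12}$$

Its eigenvalues other than $-1$ are $(1+it)/(1-it)$, where $t$ runs over the roots for $\vartheta(t)=2\arctan(tb)$. For $g=1$ the roots are $t=N\tan(\theta_\nu/2)$.

Fix $f=f_0^2$ with $f_0\in C_c^\infty(\mathbb R)$ real, and put

$$\Phi(W)=\exp\Big(-\sum_{\rm roots}f(t)\Big),\qquad\mathcal L(g)=\mathbb E\Phi(W).$$

These Laplace functionals, with $g=1$, determine the local statistics.

**Lemma 1.** *Suppose $0\le g,g'\le C$ have equal integrals over each of $M$ equal cells. Then $\limsup_N|\mathcal L(g)-\mathcal L(g')|$ is bounded by a quantity that tends to zero as $M\to\infty$.*

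*Proof.* Put $k=g'-g$ and $\langle k\rangle_\psi=\sum_lk(x_l)|\psi_l|^2$. Along the path $g+sk$, a root moves with velocity $-\langle\psi,\partial_s\vartheta\,\psi\rangle/\langle\psi,\partial_t\vartheta\,\psi\rangle$. Summing (7) over $j$ gives

$$|\mathcal L(g)-\mathcal L(g')|\le\frac CN\sum_j\mathbb E|\langle k\rangle_{\hat\psi^j}|+o(1).$$

Two applications of (8) give

$$\sum_j\mathbb E\langle k\rangle_{\hat\psi^j}^2=\mathbb E\sum_\nu\langle k\rangle_{\psi_\nu}^2=\sum_jk(x_j)\,\mathbb E\langle k\rangle_{\hat\psi^j}.$$

By Proposition 2(a), the last expectation is on average nearly constant within each cell. By (R2), the sum of $k(x_j)$ over a cell is $o(N)$. The Cauchy–Schwarz inequality finishes the proof. ∎

The next lemma says that if the random phases couple to only one channel, their effect is fixed by the mean of $W$.

**Lemma 2.** *Let $W$ be a rational function of some phases, unitary on the torus and contractive in the polydisc. Fix unitaries $A_1,A_2$ and write*

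$$A_1WA_2=\begin{pmatrix}s&u'\\u&1+H\end{pmatrix},$$

*with $s$ scalar. There is a function $\varphi$ on the closed unit disc, depending only on $f,A_1,A_2$ and with Lipschitz constant $C_f$, such that*

$$|\mathbb E\Phi(W)-\varphi(s^\circ)|\le C_f\big(\|u^\circ\|+\|u'^\circ\|+\|H^\circ\|_1\big).$$

*The constant $C_f$ does not depend on the dimension.*

*Proof.* Put $\delta^2=-\mathrm{Re}\,\mathrm{tr}H$. Unitarity gives

$$\|u\|^2=\|u'\|^2=1-|s|^2,\qquad \|H\|_2^2+\|u\|^2=\|H+H^*\|_1=2\delta^2,$$
$$\bar su=-u'^*+O(\delta^2),\qquad\bar su'=-u^*+O(\delta^2).\tag{13}$$

Let $s_0=s/|s|$, with $s_0=1$ if $s=0$, and define $W_0$ by $A_1W_0A_2=\mathrm{diag}(s_0,1)$. Then $|s-s_0|\le2\delta^2$ and $\|W-W_0\|_2\le C\delta$.

Regard $f$ as a smooth function of the eigenphase. Expanding it in a Fourier series gives

$$\mathrm{tr}f(W)=\mathrm{tr}f(W_0)+\mathrm{Im}\,\mathrm{tr}\big[f'(W_0)W_0^*(W-W_0)\big]+O(\delta^2).$$

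Since $f=f_0^2$, we have $\|f'(W_0)\|_2^2\le C\,\mathrm{tr}f(W_0)$. Therefore

$$\Phi(W)=\Phi(W_0)+\mathrm{Re}\,\mathrm{tr}\big[\Gamma(s_0)(W-W_0)\big]+O(\delta^2),\qquad\|\Gamma\|_2\le C.$$

The derivatives of $W_0$ with respect to $\arg s_0$ have rank one. So the Fourier coefficients of $\Phi(W_0)$, and those of $\Gamma$ in Hilbert–Schmidt norm, are $O((1+|m|)^{-3})$, uniformly in the dimension.

In these Fourier series replace $s_0^m$ by $s^m$ for $m\ge0$, and by $\bar s^{|m|}$ for $m<0$. This costs $O(\delta^2)$ and turns $\Phi(W_0)$ into its harmonic extension $\varphi(s)$. In the terms linear in $u,u',H$ with $m<0$, use (13) and replace $H$ by $-H^*$, again at cost $O(\delta^2)$.

Every term is now holomorphic or antiholomorphic in the phases. Its mean is therefore its value at the origin. Finally, $\mathbb E\delta^2\le\|H^\circ\|_1$. ∎

**Lemma 3.** *Fix $g$ and $r_1>0$. Let $B$ be an arc of length $\epsilon$, at distance at least $r_1$ from the support of $g$. If two splices differ only within $o(1)$ of $B$, their values of $\mathcal L(g)$ satisfy*

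$$\limsup_N|\mathcal L-\mathcal L'|=o(\epsilon)$$

*as $\epsilon\to0$, uniformly in $B$.*

*Proof.* Let $R$ consist of the sites in an arc that contains $B$ with margins between $\epsilon$ and $2\epsilon$, and that starts at a $\gamma_0$-good site $j$. The complement $E$ is common to both configurations.

Condition on the phases in $E$. Let $W^\circ,W'^\circ$ be the values of (12) when the remaining phases vanish. Let $T_1\ge T_2\ge\cdots$ be the eigenvalues of $1-W^\circ W^{\circ*}$, and put $T_*=\sum_{i\ge2}T_i$.

Apply Lemma 2 to both systems, with $A_1,A_2$ taken from the singular value decomposition of $W^\circ$. The two conditional means of $\Phi$ then differ by at most

$$C\big(\|W^\circ-W'^\circ\|_1+T_*\big).$$

*Step 1: $\mathbb E\|W^\circ-W'^\circ\|_1\to0$.* The resolvent identity gives

$$W^\circ-W'^\circ=\tau D(1-S_{EE}\rho D)^{-1}(S_{EE}-S'_{EE})(1-\rho DS'_{EE})^{-1}\tau.$$

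By (6) and the Cauchy–Schwarz inequality, its mean trace norm is at most $\|S_{EE}-S'_{EE}\|_1$.

Cut the circle inside $B$. Take a smooth cutoff $\chi_B$, equal to one near $B$ and zero near $E$, and split $d_k$ into $\chi_B(y_k)d_k$ and $(1-\chi_B(y_k))d_k$. In each system, the first part contributes

$$\alpha_i\alpha_l\sum_k\frac{\beta_k^2d_k\chi_B(y_k)}{[y_k-x_i][y_k-x_l]},\qquad i,l\in E.$$

In the second part, (5) gives

$$K'_{ki}-K_{ki}=\beta_k\alpha_i\,\frac{\sqrt{\omega(x_i)/\omega(y_k)}-1}{[y_k-x_i]}.$$

By (R1), both expressions are smooth kernels tending to zero with all derivatives, multiplied on each side by a vector of norm at most one. Fourier expansion of the kernels shows that their trace norms tend to zero.

*Step 2: $T_*\le C\epsilon$.* Define $A$ by removing the arc that lies between distances $r_1/4$ and $r_1/2$ before $B$, and set $\zeta_j=0$. Then $0\le\zeta\le C\epsilon$ on $R$, and $c\le\zeta\le C$ on $Q$.

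Apply the first formula of (12) with $\rho=0$ and $z=1$ on $R$. This gives a unitary matrix $\hat W$ on $Q\cup R$ with $\hat W_{QQ}=W^\circ$. So the $T_i$ are the squared singular values of $\mathsf T=\hat W_{QR}$.

For $\psi=(1-\rho U)^{-1}\tau\phi$ one checks that

$$|\phi_k|^2-|(\hat W\phi)_k|^2=|\psi_k|^2-|(S\psi)_k|^2.$$

Hence $Z-\hat W^*Z\hat W$ is a pullback of $\Omega$. It has rank at most two, trace zero and norm at most $C$. It is therefore nonnegative on a hyperplane. For $\phi\in\mathbb C^R$ in that hyperplane,

$$c\|\mathsf T\phi\|^2\le\langle\hat W\phi,Z\hat W\phi\rangle\le\langle\phi,Z\phi\rangle\le C\epsilon\|\phi\|^2.$$

Thus $T_2\le C\epsilon$.

Also $\mathsf T=Z_Q^{-1}(F+\mathsf TZ_R)$, where $F$ has rank at most two and norm at most $C$. So $\|\mathsf T\|_2\le C$, and $\mathsf T$ is within $C\epsilon$ of a rank-two matrix in Hilbert–Schmidt norm. This gives $\sum_{i\ge3}T_i\le C\epsilon^2$.

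*Step 3: $T_*/\epsilon\to0$ in probability.* Taking real parts in (12) and using (6) gives

$$1-W^\circ W^{\circ*}=(1-W^\circ)\,b^{1/2}\iota_R\iota_R^*b^{1/2}\,(1-W^\circ)^*.$$

By (9), the rows of $\iota_R$ in $Q$ equal those of $Z^{-1}(\iota_RZ_R-G^\circ\sigma\ell^R)$. This block therefore has Hilbert–Schmidt norm at most $C\|G^\circ\|\sqrt{m_1}$. It lies within $C\|G^\circ\|(\sqrt{m_2}+\epsilon\sqrt{m_1})$ of a rank-one matrix. Hence

$$T_*\le C\,\frac{\|G^\circ\|^2}N\,(m_2+\epsilon^2m_1).$$

Now use (10), the bound $\mathbb Em_1\le C$, and Proposition 2(b).

Steps 2 and 3 give $\limsup_N\mathbb ET_*=o(\epsilon)$, which proves the lemma. ∎

*Proof of the Theorem.* Let $\mathcal S,\mathcal S'$ be regular with the same $p$. Divide the circle into $M$ cells and parametrize each by $[0,1)$. Choose continuous weights $0\le g_1,g_2\le8$, with mean one on every cell, supported in $[0,\frac14]$ and $[\frac12,\frac34]$ respectively. Let $\mathcal S''$ be the splice that uses $\mathcal S'$ on $[\frac38,\frac78]$ in every cell.

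We can pass from $\mathcal S$ to $\mathcal S''$ by $O(1/\epsilon)$ replacements of arcs of length at most $\epsilon$, all at a fixed distance from the support of $g_1$. We can pass from $\mathcal S''$ to $\mathcal S'$ in the same way, away from the support of $g_2$. Lemma 3 with $\epsilon\to0$ gives

$$\mathcal L_{\mathcal S}(g_1)-\mathcal L_{\mathcal S''}(g_1)\to0,\qquad\mathcal L_{\mathcal S''}(g_2)-\mathcal L_{\mathcal S'}(g_2)\to0.$$

Apply Lemma 1 three times: to $(1,g_1)$ in $\mathcal S$, to $(g_1,g_2)$ in $\mathcal S''$, and to $(g_2,1)$ in $\mathcal S'$. Letting $M\to\infty$ gives $\mathcal L_{\mathcal S}(1)-\mathcal L_{\mathcal S'}(1)\to0$.

Finally, take $\mathcal S'$ from the ensemble of Proposition 1, along an almost surely regular subsequence, and average over it. ∎

### C. Eigenvector analysis

It remains to prove Proposition 2. We first show that the coupling does not degenerate at any scale.

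**Lemma 4.** *There is $c_0\in(0,1)$ with the following property. If $R\subset A$ is the set of sites in a $\zeta$-interval of length $r\ge N^{-1/8}$, then $\kappa_R\ge c_0r$ with probability $1-O(N^{-1/4})$.*

*Proof.* By (R2), $R$ contains at least $cNr$ sites that are $\gamma_0$-good and farther than $N^{-1/4}$ from its ends. For such a site $j$, the unit vector $S_Re_j$ has mean $S_{RR}e_j$, so

$$\mathbb E\|S_Re_j-S_{RR}e_j\|^2\le N^{-1/4}.$$

By (4) and Markov's inequality, with probability $1-O(N^{-1/4})$ at least half of these sites satisfy $1-|(S_R)_{jj}|^2\ge c$.

The matrix $ZS_R-S_RZ=-S_R\Omega_R$ has entries $\kappa_R\langle u_k,u'_j\rangle$, with vectors in $\mathbb C^2$ such that $\sum_k\|u_k\|^2=\sum_j\|u_j'\|^2=2$. For each of those sites, therefore,

$$c\le\kappa_R\|u_j'\|\Big(\sum_{k\ne j}\frac{\|u_k\|^2}{(\zeta_k-\zeta_j)^2}\Big)^{1/2}.$$

A good site is at least $\gamma_0/N$ from every other site. So for each $k$, the sum of $(\zeta_k-\zeta_j)^{-2}$ over good $j\ne k$ is at most $CN^2$. Summing over $j$ and applying the Cauchy–Schwarz inequality gives $Nr\le CN\kappa_R$. ∎

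Now fix an interior $\gamma$-good site $j$ and set $\zeta_j=0$. For $R=R(j,r)$, put $\phi=S_Re_j$ and

$$\Psi_R=\sum_{k\in R}\zeta_k|\phi_k|^2=|\ell_2^Re_j|^2-|\ell_1^Re_j|^2,\qquad s_R=\frac{\ell_1^Re_j}{\ell_2^Re_j},\qquad\mu_R=1-|s_R|^2.$$

The ratio is almost surely defined. Goodness gives $S_{kj}\ne0$ for some $k\ne j$ in $A$. Hence $(S_A)_{kj}\ne0$ almost surely, and so $\ell e_j\ne0$. The vector $\ell^Re_j$ is a rational function of the phases in $A\setminus R$ that takes this nonzero value at the origin.

Since $\Omega_Re_j=-S_R^*Z\phi$ and $\Omega_R$ has nonzero eigenvalues $\pm\kappa_R$,

$$\kappa_R\Psi_R\le\|\Omega_Re_j\|^2=\sum_k\zeta_k^2|\phi_k|^2\le r\Psi_R.\tag{14}$$

Writing $\|\Omega_Re_j\|^2=\|\ell^{R*}\sigma\ell^Re_j\|^2$ gives

$$m_2\le r\mu_R.\tag{15}$$

If $\Psi_R=0$, then $\psi^j$ vanishes on $R\setminus\{j\}$, $\mu$ vanishes on all smaller intervals, and the estimates below are trivial. Otherwise define

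$$\tilde\ell_1=\frac{\ell_1^R-s_R\ell_2^R}{\sqrt{\mu_R}},\qquad\tilde\ell_2=\frac{\ell_2^R-\bar s_R\ell_1^R}{\sqrt{\mu_R}}.$$

Then $\Omega_R=\tilde\ell_1^*\tilde\ell_1-\tilde\ell_2^*\tilde\ell_2$, with $\tilde\ell_1e_j=0$ and $|\tilde\ell_2e_j|^2=\Psi_R$. By (14), $\|\tilde\ell_2\|^2\le r$.

Condition on the phases outside $R$, and let $j\in R'\subset R$. Put $I=R\setminus R'$, and let $\psi\in\mathbb C^R$ be the extension of $e_j$ obtained by eliminating $I$. For $|z_k|\le1$,

$$|\tilde\ell_2\psi|^2-|\tilde\ell_1\psi|^2=\sum_{k\in R'}\zeta_k|(S_R\psi)_k|^2+\sum_{k\in I}\zeta_k(1-|z_k|^2)|(S_R\psi)_k|^2.\tag{16}$$

The right side is positive in the open polydisc. So $\tilde s=\tilde\ell_1\psi/\tilde\ell_2\psi$ is holomorphic there, with $|\tilde s|<1$ and $\tilde s^\circ=0$.

**Lemma 5.** *There are $q\in(0,\frac15]$ and $\beta_*>0$ such that $\mathbb E\mu_{R(j,r)}^q\le Cr^{\beta_*}$ for $N^{-1/8}\le r\le r_0$ and large $N$.*

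*Proof.* Put $\lambda=c_0/2$ and $R'=R(j,\lambda r)$, and suppose $\kappa_R\ge c_0r$. Until the last step, expectations are over the phases in $I$.

The unit vector $S_{R'}e_j$ has mean $\phi|_{R'}$, so its total variance is $\|\phi|_I\|^2$. Hence

$$\mathbb E\Psi_{R'}\le\sum_k\min(\zeta_k,\lambda r)|\phi_k|^2\le(1-\lambda)\Psi_R.$$

The second inequality uses $(\zeta-\lambda r)_+\ge\zeta(\zeta-\lambda r)/r$ together with (14).

Put $F=\tilde\ell_2\psi/\tilde\ell_2e_j$, so that $F^\circ=1$. Let $\Lambda$ equal $D$ on $I$ and zero on $R'$. Then

$$\psi-e_j=\tfrac12S_R^*\big(\mathcal C(S_R\Lambda)-1\big)\phi|_I,\qquad\|\phi|_I\|^2\le\frac{\Psi_R}{\lambda r}.$$

Kolmogorov's inequality, polarization and $\|\tilde\ell_2\|^2\le r$ give $\mathbb E|F|^{1/2}\le C$.

By (16), on the torus $|F|\le(\Psi_{R'}/\Psi_R)^{1/2}+|\tilde s||F|$. Therefore

$$1\le\mathbb E|F|^{1/4}\le(1-\lambda)^{1/8}+C\big(\mathbb E|\tilde s|^{1/2}\big)^{1/2}.$$

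It follows that $\mathbb E|\tilde s|^2\ge c$.

The change of frame gives

$$\frac{\mu_{R'}}{\mu_R}=\frac{1-|\tilde s|^2}{|1+\bar s_R\tilde s|^2}\le e^{\Xi},\qquad \Xi=-|\tilde s|^2-2\log|1+\bar s_R\tilde s|.$$

Here $\Xi\ge-3$ and $\mathbb E\Xi=-\mathbb E|\tilde s|^2\le-c$. Also $\mathbb Ee^{\Xi/4}\le C$, by Kolmogorov's inequality. So for small fixed $q$,

$$\mathbb Ee^{q\Xi}\le1-cq+Cq^2\le1-cq/2.$$

Averaging over all phases and using Lemma 4 gives

$$\mathbb E\mu_{R'}^q\le(1-cq/2)\,\mathbb E\mu_R^q+O(N^{-1/4}).$$

Iterating from scale $r_0$ down to scale $r$ proves the lemma. ∎

Lemma 5 and (15) prove Proposition 2(b). The same estimates hold to the left of $j$, with $\ell_1$ and $\ell_2$ exchanged.

**Lemma 6.** *For an interior $\gamma$-good site $j$ and $\delta\le r_0$,*

$$\mathbb E\bigg(\frac1{N\|\ell\psi^j\|^2}\sum_{k\in A:\ 0<|\zeta_k-\zeta_j|\le\delta}|\psi^j_k|^2\bigg)^q\le C\delta^{\beta_*}+o(1).$$

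*Proof.* Take $R=R(j,r)$ and $R'=\{j\}$ in (16), so that $\psi=\psi^j|_R$. As a function of a single phase $z_k$, the ratio $\tilde s$ is either constant or a Möbius automorphism of the disc. By (16), the modulus of its derivative on the circle is $\zeta_k|\psi_k|^2/|\tilde\ell_2\psi|^2$. This quantity therefore has mean at most one.

Moreover,

$$\frac{|\tilde\ell_2\psi|^2}{|\ell_2\psi^j|^2}=\frac{\mu_R}{|1+\bar s_R\tilde s|^2}.$$

Hölder's inequality with $q\le\frac15$, Kolmogorov's inequality and Lemma 5 now give, for any $J\subset R\setminus\{j\}$,

$$\mathbb E\bigg(\frac{\sum_{k\in J}|\psi_k|^2}{N|\ell_2\psi^j|^2}\bigg)^q\le C\bigg(\sum_{k\in J}\frac1{N\zeta_k}\bigg)^qr^{\beta_*}.$$

By (R2), the last sum is bounded for the shell $J=R(j,r)\setminus R(j,r/2)$. For the innermost interval, with $r$ of order $N^{-1/8}$, it is $O(\log^3N)$. Add these bounds over dyadic scales on both sides of $j$. ∎

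*Proof of Proposition 2(a).* Define $A$ by removing an arc of length $\eta$, take $r_0$ of order $\eta$, and fix $\gamma$. Except with a probability that is small with $\eta$ and $\gamma$, the sites $j<j'$ are interior and $\gamma$-good, and $r=\zeta_{j'}-\zeta_j\ge N^{-1/8}$. We work on this event. Put $\psi=\psi^j/\|\ell\psi^j\|$, and define $\psi'$ from $j'$ in the same way.

*The norm.* Applying (8) to $U_A$ gives

$$\sum_{j\in A}\mathbb E\,\frac{\|\ell\psi^j\|^2}{\|\psi^j\|^2}\le C.$$

So $\sqrt N/\|\psi\|$ is bounded in probability. Applying (8) to $U$ shows that the mean weight of $\hat\psi^j$ outside $A$ is $O(\eta)$.

*Near the site.* Let $\psi_{\rm near}$ be the part of $\psi$ with $0<|\zeta_k-\zeta_j|\le\delta$. By Lemma 6, $\|\psi_{\rm near}\|/\|\psi\|\to0$ in probability as $\delta\to0$. For the site $j$ itself, unitarity gives $|\psi_j|=|(S\psi)_j|$. Since $S$ is symmetric and $j$ is good,

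$$(1-|S_{jj}|)|\psi_j|\le\|\psi_{\rm near}\|+N^{-1/8}\|\psi\|.$$

By (4), the whole weight of $\hat\psi^j$ within $\delta$ of $j$ therefore tends to zero in probability. The same holds for $j'$. Together with (8), this also proves the absence of localization stated after the Theorem.

*The two directions.* Let $R=R(j,r)$, whose end sites are $j$ and $j'$. By Lemma 4 and (15), $m_1\ge c_0^2r/\mu_R$ with probability tending to one.

Inequality (14) and its mirror image give $\|\ell^{R*}\sigma\ell^Re\|^2\le r\|\ell^Re\|^2$ for $e=e_j$ and for $e=e_{j'}$. So both unit vectors $\sigma\ell^Re/\|\ell^Re\|$ have a component of at most $\sqrt{\mu_R}/c_0$ along the top eigenvector of $\ell^R\ell^{R*}$. By Lemma 5, the lines spanned by $\ell^Re_j$ and $\ell^Re_{j'}$ approach each other in probability as $M\to\infty$.

Given the phases outside $R$, the ratio $\ell_1\psi/\ell_2\psi$ is unimodular and has mean $s_R$. Its conditional variance is therefore $\mu_R$. The mirror statement holds for $\psi'$. After multiplying $\psi'$ by a phase, we conclude that $\|\ell\psi-\ell\psi'\|\to0$ in probability.

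*Away from the site.* On the part of $A$ where $|\zeta_k-\zeta_j|>\delta$, equation (9) gives, for $r<\delta/2$,

$$\|\psi-\psi'\|\le C\|G\|\Big(\frac{\|\ell\psi-\ell\psi'\|}\delta+\frac r{\delta^2}\Big).$$

By (10), this is negligible compared with $\sqrt N$, and hence with $\|\psi\|$, as $M\to\infty$.

Letting $M\to\infty$, then $\delta\to0$, and finally $\gamma,\eta\to0$ proves (a). ∎

## III. CONCLUSIONS

For independent uniform kinetic phases, the local spectrum of the step rotor is now known exactly at every height. Semi-Poisson statistics, proposed in [1], is the symmetric member $p=\frac12$ of a family of renewal processes. The crossover to Poisson statistics does not depend on the width of the step or on the flux. The same law holds for every regular sequence of matrices of the form (2).

The proof does not cover deterministic quadratic phases, or phases constrained by parity. It also does not cover a smooth potential added to the step, which destroys the rank-two commutator, and it does not determine the multifractal dimensions. The corresponding claims of [1] still rest on numerical evidence.
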